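\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\frko}{{\mathfrak o}}
\newcommand{\frkp}{{\mathfrak p}}
\newcommand{\frkg}{{\mathfrak g}}
\newcommand{\vpi}{\varpi}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\um}{{\underline m}}
\newcommand{\un}{{\underline n}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[Siegel series of exceptional groups]{The Siegel series attached to the Heisenberg parabolic subgroups of $E_6$, $E_7$, $E_8$ and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split group of type $E_6$, $E_7$ or $E_8$ over a $p$-adic field. We determine the local factor of every non-degenerate Fourier coefficient of the spherical Heisenberg Eisenstein series on $G$, with no restriction on $p$. The answer is a closed formula in elementary invariants of a Bhargava cube. We also solve the same problem for $G_2$ and an arbitrary cubic order.
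\end{abstract}
\maketitle

\section{Introduction}
The non-degenerate Fourier coefficients of a Siegel Eisenstein series are Euler products, and most arithmetic applications require exact knowledge of their local factors, the Siegel series. For the symplectic group these were determined by Katsurada \cite{Kat} over $\mathbb Q_p$, and by Ikeda and Katsurada \cite{IK} over any $p$-adic field. Karel \cite{Ka1} determined them for the exceptional tube domain. In all these cases the parabolic subgroup has an abelian unipotent radical. The group $E_8$ has no such parabolic subgroup, and its place is taken by the Heisenberg parabolic subgroup. Fourier expansion along this subgroup underlies the theory of modular forms on exceptional groups (cf. \cite{GGS}, \cite{Po1}), and the associated Eisenstein series also occur in string theory (cf. \cite{GMV}, \cite{BKP}).

Much less is known about these Eisenstein series. Pollack \cite{Po2} proved that, in the quaternionic case, their non-trivial Fourier coefficients are Euler products. Coefficients of small rank have been studied in connection with small representations (cf. \cite{KP}, \cite{GMV}). Recently Kim and Yamauchi \cite{KY} and Kim and Shan \cite{KS} computed the expansions of related series on $SO(3,n+1)$ and $U(2,n)$. As is remarked in \cite{KS}, the exceptional groups are harder, because a cubic structure is involved and there are five ranks. For $G_2$, Jiang and Rallis \cite{JR} and Xiong \cite{Xi} evaluated the non-degenerate local factor at almost all places. For $E_6$, $E_7$ and $E_8$ we know of no formula for it in the literature. The purpose of this paper is to compute it for these four groups, for every non-degenerate index and at every finite place.

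Let us state the result. Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\frko$ and residue field of order $q$. Let $G$ be split of type $D_4,E_6,E_7$ or $E_8$, and put $\delta=0,2,4$ or $8$ accordingly. Let $P=LN$ be the Heisenberg parabolic subgroup. The characters of $N$ are indexed by the Freudenthal space $V$, of dimension $6\delta+8$, which carries a quartic form $D$. For $v\in V(\frko)$ with $D(v)\ne0$, let $S(v,s)$ be the Siegel series (cf. Section 2).

Under $L(\frko)$ the vector $v$ is equivalent to a $2\times2\times2$ cube in the sense of Bhargava \cite{Bh}, and a cube has three binary quadratic forms of the same discriminant. Let $e$ be the order of the content of the cube, and $m_1\le m_2\le m_3$ the orders of the contents of the three forms. Let $q^f$ be the index of the quadratic order of discriminant $D(v)$ in its maximal order. Put $\xi=1,-1$ or $0$ according as the quadratic algebra is split, unramified or ramified. Put
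\begin{gather*}
X=q^{(3\delta+5)/2-s},\\
\gamma(X)=(1-q^{-s})(1-q^{\delta/2+1-s})(1-q^{\delta+1-s})(1-q^{3\delta+4-2s}),
\end{gather*}
and define $\widetilde F(v,X)$ by
\[S(v,s)=\frac{\gamma(X)}{1-\xi q^{-1/2}X}\,X^f\,\widetilde F(v,X).\]
For any $k\in\mathbb Z$ put
\[\Psi_k=\frac{X^{k+1}-X^{-k-1}}{X-X^{-1}}-\xi q^{-1/2}\,\frac{X^k-X^{-k}}{X-X^{-1}}.\]

\begin{theorem}\label{th.1.1}
For every $v\in V(\frko)$ with $D(v)\neq0$, we have
\[\widetilde F(v,X)=\sum_{i=0}^{e}\ \sum_{j=0}^{f+e-3i}\ \sum_{l=0}^{\mu(i,j)}q^{((\delta+1)(3i+j)+\delta l)/2}\,\Psi_{f-i-j},\]
where
\[\mu(i,j)=\min(j,\ m_1-2i,\ m_1+m_2-4i-j,\ m_1+m_2+m_3-6i-2j),\]
and the innermost sum is empty if $\mu(i,j)<0$.
\end{theorem}

Thus the Siegel series is determined by $(e,m_1,m_2,m_3,f,\xi)$, and the formula is the same for dyadic and non-dyadic fields. For $k\geq0$ the $\Psi_k$ are the local factors of Cohen's class numbers \cite{Co}, so the formula has the shape of Kohnen's expansion \cite{Ko} of the symplectic Siegel series. Type $D_4$, which is also accessible by theta lifting from $Sp_4$, is included because it needs no extra work.

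For $G_2$ the vector $v$ is a binary cubic form, and it corresponds to an order in a cubic \'etale algebra $K$ (cf. \cite{GGS}). Let $q^f$ be the index of this order in the maximal order. Let $N_k$ be the number of zeros of $v$ on the projective line modulo the $k$-th power of the maximal ideal, with $N_0=1$.

\begin{theorem}\label{th.1.2}
Let $G$ be of type $G_2$. Put $X=q^{3/2-s}$, $u=q^{1-s}$, $\mathcal L=\zeta_K(s-1)/\zeta_F(s-1)$ and
\[W(X)=\frac1{(1-X^2)(1-qu^3)\mathcal L}\Bigl(\sum_{k\ge0}N_ku^k-\frac{u(1+qu+qu^2)}{1-q^2u^3}\Bigr).\]
Then, for every $v\in V(\frko)$ with $D(v)\ne0$,
\[S(v,s)=\frac{\mathcal L}{\zeta_F(s)\zeta_F(2s-2)\zeta_F(3s-3)}\bigl\{W(X)+X^{2f}W(X^{-1})\bigr\}.\]
If the order is maximal, the expression in braces equals $1$.
\end{theorem}

Here $\zeta_F$ and $\zeta_K$ are local zeta functions. The last assertion extends the formula of Jiang and Rallis to all finite places. Such an extension is assumed in [\cite{GGS}, Section 9]. We do not treat $F_4$ or the archimedean factors.

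Theorem \ref{th.1.1} is proved in Sections 6 and 7. As in \cite{Kat} and \cite{IK}, we combine induction formulas with the functional equation under $X\mapsto X^{-1}$. Our formulas, however, do not pass from one vector to a smaller one. The first says that the average of $S(v,s)$ along a line of primitive vectors is the Siegel series of a cubic Jordan algebra (cf. Theorem \ref{th.5.1}). This is a local Fourier-Jacobi computation in the manner of \cite{Ik}. The functional equation makes the averaging injective, and this settles the primitive case. The second says that, as a function of $e$, the Siegel series is a sum of five geometric progressions, not only for $e\ge0$ but also for $e=-1$, where it vanishes (cf. Theorem \ref{th.5.2}). This leaves one unknown Laurent polynomial, and a comparison of degrees determines it. Theorem \ref{th.1.2} is proved in Section 8.

\medskip
{\bf Notation} The maximal ideal of $\frko$ is $\frkp=\vpi\frko$, and $|\vpi|=q^{-1}$. We fix a character $\psi$ of $F$ which is trivial on $\frko$ but not on $\frkp^{-1}$. On a vector space with a given lattice, $\|x\|=q^{-\ord x}$ is the maximum norm. Haar measures on vector spaces and unipotent groups give volume $1$ to the integral points. For a rational function $R$ of $X$ we put $R^*(X)=R(X^{-1})$, and $\deg R$ is the degree of its numerator minus that of its denominator. The coefficient of $X^k$ in a power series $R$ is written $R_{[k]}$. For a triple $\um$ we put $|\um|=m_1+m_2+m_3$ and $\um+k=(m_1+k,m_2+k,m_3+k)$.

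\section{Siegel series}
Until the end of Section 7, $G$ is the adjoint Chevalley group over $\frko$ of type $D_4,E_6,E_7$ or $E_8$. Let $E_\tau$ and $x_\tau$ be the root vector and the root subgroup of a root $\tau$. Let $\theta$ be the highest root, $\alpha$ the simple root not orthogonal to it, and $\beta=\theta-\alpha$. The coroot $\theta^\vee$ gives a grading $\frkg=\frkg_{-2}\oplus\cdots\oplus\frkg_2$, and $P=LN$ has Lie algebra $\frkg_0\oplus\frkg_1\oplus\frkg_2$. We regard $\theta$ as a character of $L$. We write $\bar n\in\frkg_1$ for the image of $n\in N$ modulo the center.

We recall the usual coordinates (cf. \cite{Po1}, \cite{Kr}). Let $\mathcal C$ be the split composition algebra of dimension $\delta$, with $\mathcal C=0$ if $\delta=0$. Let $J$ be the space of Hermitian matrices of degree three over $\mathcal C$. It has the cubic norm $\det$, the adjoint $x^\#$ with its polarization $x\times y$, and the trace pairing $(x,y)$, for which $J(\frko)$ is self-dual. Let $\Phi_0,\Phi_1,\Phi_2$ be the sets of roots whose pairings with $(\theta^\vee,\alpha^\vee)$ are $(0,-1),(1,1),(1,0)$, respectively. They generate vector groups $x_0(J),x_1(J),x_2(J)$. In each of them the diagonal entries correspond to three orthogonal roots. The roots of $\frkg_1$ are $\alpha,\Phi_1,\Phi_2,\beta$, so that $\frkg_1=F\oplus J\oplus J\oplus F$, and $x_0(x)$ acts on it by
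\begin{equation}\label{eq.2.1}
\begin{split}
(w,y,z,w')\mapsto\bigl(w,\ y+wx,\ &z+x\times y+wx^\#,\\ &w'+(x,z)+(x^\#,y)+w\det x\bigr).
\end{split}
\end{equation}
Let $V$ be the dual of $\frkg_1$. For $v=(a,b,c,d)\in V$ and $y\in J$ put
\begin{align*}
v[y]&=v(1,y,y^\#,\det y)=a+(b,y)+(c,y^\#)+d\det y,\\
D(v)&=(ad-(b,c))^2+4a\det c+4d\det b-4(b^\#,c^\#).
\end{align*}
Then $D(gv)=\theta(g)^{-2}D(v)$ for $g\in L$. We call $v$ non-degenerate if $D(v)\ne0$.

Let $M$ be the group generated by the $x_\tau(\frko)$ with $\tau$ orthogonal to $\alpha$ and $\theta$. Every $c\in J$ can be diagonalized by $M$. The orders $\un=(n_1\le n_2\le n_3)$ of the diagonal entries are determined by
\[n_1=\ord c,\qquad n_1+n_2=\ord c^\#,\qquad|\un|=\ord\det c.\]
We call them the elementary divisors of $c$.

Put $E=E_{-\theta}$ and $\psi_v(n)=\psi(v(\bar n))$. We write $gE$ for $\mathrm{Ad}(g)E$. For $\mathrm{Re}(s)$ large, the Siegel series is
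\[S(v,s)=\int_{N(F)}\|nE\|^{-s}\psi_v(n)\,dn.\]
It is $L(\frko)$-invariant in $v$, and it vanishes unless $v\in V(\frko)$. The $\frkg_{-1}$-component of $nE$ has norm $\|\bar n\|$, and $\|nE\|=1$ if and only if $n\in N(\frko)$. Hence, for $v\in V(\frko)$, it is a power series in $X$ with constant term $1$, and
\begin{equation}\label{eq.2.2}
S(v,s)_{[k]}\ \text{ depends only on }v\bmod\frkp^k.
\end{equation}
We put $\rho=(\dim J+2)/2$, so that $X=q^{\rho-s}$, and
\begin{gather*}
\kappa=q^{\delta/2},\qquad u=q^{-1/2}X,\qquad Y=\kappa q^{1/2}X,\\
\lambda_0=1,\quad\lambda_1=\kappa^2qY,\quad\lambda_2=\kappa^2Y^2,\quad\lambda_3=Y^3=\lambda_1X^2,\quad\lambda_4=X^4,\\
\Pi=(1-q^{-1}Y)(1-u)(1-\kappa^{-2}q^{-1}Y).
\end{gather*}
Note that $\lambda_1=q^{\dim J+1-s}$ and $X^4\lambda_r^*=\lambda_{4-r}$. We shall work with
\[B(v)=(1-X^2)\,S(v,s)/\gamma(X).\]
The Gindikin-Karpelevich formula (cf. \cite{Ca}) gives
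\begin{equation}\label{eq.2.3}
B(0)=\frac1{(1-Y)(1-\kappa Y)(1-\lambda_1)}.
\end{equation}

Let $\mathcal I(s)$ be the space of locally constant functions $\varphi$ on the cone $G(F)E$ such that $\varphi(zx)=|z|^{-s}\varphi(x)$. With the action $\pi(g)\varphi(x)=\varphi(g^{-1}x)$ it is the degenerate principal series, and its spherical vector is $\varphi^\circ(x)=\|x\|^{-s}$. Put $\ell_v(\varphi)=\int\varphi(nE)\psi_v(n)\,dn$. For $n\in N(F)$ and $g\in L(F)$ we have
\begin{equation}\label{eq.2.4}
\ell_v(\pi(n)\varphi)=\psi_v(n)\ell_v(\varphi),\qquad\ell_v(\pi(g)\varphi)=|\theta(g)|^{2\rho-s}\ell_{g^{-1}v}(\varphi).
\end{equation}
The next proposition is proved by the method of Karel \cite{Ka2}.

\begin{proposition}\label{prop.2.1}
Let $v\in V(\frko)$ be non-degenerate. Then $S(v,s)$ is a polynomial in $X$, and $X^{-\ord D(v)}B(v)/B(v)^*$ depends only on the $L(F)$-orbit of $v$.
\end{proposition}
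\begin{proof}
We claim that $\psi_v$ is non-trivial on the stabilizer in $N(F)$ of every point of the cone outside the open set $F^\times N(F)E$. By the Bruhat decomposition, after moving $v$ by $L(F)$, we may take the point to be $E_\tau$ with $\tau\neq-\theta$. Its stabilizer contains $x_{\tau'}(F)$ whenever $\langle\tau',\tau^\vee\rangle\ge0$. If $\psi_v$ were trivial on it, $\tau^\vee(z)v$ would be a polynomial in $z$ divisible by $z$. Then $z^4$ would divide $D(\tau^\vee(z)v)=z^{-2\langle\theta,\tau^\vee\rangle}D(v)$. This is impossible, since $\langle\theta,\tau^\vee\rangle\ge-1$.

By the claim and the exactness of twisted coinvariants (cf. \cite{BZ}), the $(N,\psi_v)$-coinvariants of $\mathcal I(s)$ are those of the subspace of functions supported in the open set, and so they have rank one. The same holds for the universal family with coefficients in $\mathbb C[X,X^{-1}]$. Hence $\ell_v$ extends to all $s$, spans the $\psi_v$-equivariant functionals, and sends $\varphi^\circ$ to a Laurent polynomial. This proves the first assertion.

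For generic $s$ there is an intertwining operator $\mathcal I(s)\to\mathcal I(2\rho-s)$ which preserves $\varphi^\circ$ (cf. \cite{Ca}). By uniqueness, the quotient of the values of $\ell_v(\pi(g)\varphi^\circ)$ at $s$ and at $2\rho-s$ is independent of $g$. The second assertion now follows from (\ref{eq.2.4}).
\end{proof}

\section{Cubes and their invariants}
We call $v=(a,b,c,d)$ a cube if $b$ and $c$ are diagonal. Then $v[\diag(y_1,y_2,y_3)]$ is a dehomogenized trilinear form on $F^2\times F^2\times F^2$. The eight roots concerned lie in a Levi subsystem of type $D_4$. Hence the actions of $GL_2(F)^3$ and $GL_2(\frko)^3$ on cubes are induced by elements of $L(F)$ and $L(\frko)$, respectively.

\begin{lemma}\label{lem.3.1}
Every non-zero $v\in V(\frko)$ is $L(\frko)$-equivalent to a cube $\vpi^e(1,0,c,d)$ with $c$ and $d$ integral. If $v$ is a cube, the equivalence can be taken in $GL_2(\frko)^3$.
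\end{lemma}
\begin{proof}
The Weyl group of $L$ permutes the roots of $\frkg_1$ transitively, and $\theta^\vee$ acts by scalars. So we may assume that $\vpi^{-e}v$ is integral with $a=1$. The group opposite to $x_0(J)$ fixes $a$ and translates $b$ by multiples of $a$, so we can make $b=0$. Finally we diagonalize $c$ by $M$. The same steps apply within the space of cubes, where the last one is not needed.
\end{proof}

For $r,n\in\frko$ with $r^2+4n\ne0$, let $f(r,n)$ and $\xi$ be the invariants of the order $\frko[y]/(y^2-ry-n)$, defined as in Section 1. Put
\[\epsilon=\frac{\xi u-X^2}{1-\xi u},\qquad T_f=\frac{1-u^2}{1-X^2}\,(1+\epsilon X^{2f}).\]
Then $\epsilon\epsilon^*=1$ and $\deg\epsilon=2-|\xi|$. Define $k(w)$ by $q^{k(w)}=\max(1,|w|)$, and put
\[T(r,n)=\int_Fu^{k(w)}\int_\frko\psi(w(n+ry-y^2))\,dy\,dw.\]
The second part of the next lemma is classical (cf. \cite{Za}).

\begin{lemma}\label{lem.3.2}
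\begin{itemize}
\item[(1)] If $2j\le\ord n$, then $f(r,n)\ge j$ if and only if $r\in\frkp^j$. If $2f(r,n)>\ord n$, then $\ord n$ is even. If $f(r,n)\ge j$ and $f(r',n)\ge j$, then $r'\equiv\pm r\bmod\frkp^j$.
\item[(2)] $T(r,n)=T_{f(r,n)}$.
\item[(3)] If $n\neq0$, then $\int_\frko T(r,n)\,dr=(1-q^{-1}u)(1+u+\cdots+u^{\ord n})$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $f(r,n)\geq j$ if and only if $2y-r\in\frkp^j$ and $y^2-ry-n\in\frkp^{2j}$ for some $y\in\frko$. These conditions imply $r^2+4n\in\frkp^{2j}$, and the first assertion follows. They also imply $y^2+n\in y\frkp^j+\frkp^{2j}$. Suppose that $2j>\ord n$. Then $y\notin\frkp^j$ and $\ord n=2\ord y$. If $y'$ belongs to $r'$ in the same way, then $y^2-y'^2\in y\frkp^j$. For one choice of sign we have $|y\pm y'|\ge|2y|$, and then $2(y\mp y')\in\frkp^j$.

(2) We have $T(r,n)=(1-u)\sum_{k\ge0}N_ku^k$, where $N_k$ counts the roots of $y^2-ry-n$ modulo $\frkp^k$. If $f=0$ this is $(1-u^2)/(1-\xi u)$. If $f>0$, a translation makes $r\in\frkp$ and $n\in\frkp^2$, and then $T(r,n)=1-u^2+X^2T(\vpi^{-1}r,\vpi^{-2}n)$.

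(3) Integration over $r$ forces $wy\in\frko$, and leaves $\int(q^{-1}u)^{k(w)}\psi(wn)\,dw$.
\end{proof}

\begin{definition}\label{def.3.1}
For a non-decreasing triple $\um$ and $j\ge0$ put
\[\mu_j(\um)=j-\sum_{i=1}^3\max(j-m_i,0)=\min(j,\,m_1,\,m_1+m_2-j,\,|\um|-2j),\]
and $h_j(\um)=\sum_{0\le l\le\mu_j(\um)}\kappa^l$.
\end{definition}

\begin{lemma}\label{lem.3.3}
Let $v=(1,0,c,d)$ be a non-degenerate integral cube with invariants $\um,f$, and let $\un$ be the elementary divisors of $c$. Put $t=\min(f,\lfloor|\um|/2\rfloor)$.
\begin{itemize}
\item[(1)] $m_3\le\min(f,m_1+m_2)$, and $h_j(\um)=h_j(\un)$ for $j\le f$.
\item[(2)] $\ord d\ge t$, $\ord c^\#\ge t$ and $\ord\det c\ge2t$.
\item[(3)] If $t<f$, then $|\um|=2t$, and either $|\un|=2t$ or $n_1+n_2=t$.
\end{itemize}
\end{lemma}
\begin{proof}
The three quadratic forms are $c_iy^2+dxy-c_jc_kx^2$ with $\{i,j,k\}=\{1,2,3\}$. Their discriminant is $D(v)=d^2+4\det c$. Hence $m_3\le f$ and
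\begin{equation}\label{eq.3.1}
\begin{gathered}
m_1=\min(n_1,\ord d),\qquad m_2=\min(n_2,\ord d),\\ m_3=\min(n_3,n_1+n_2,\ord d).
\end{gathered}
\end{equation}
If $\ord d<\min(n_3,n_1+n_2)$, then $f=\ord d=m_3=t$ and $m_i=\min(n_i,f)$. Otherwise $\um=(n_1,n_2,\min(n_3,n_1+n_2))$. In both cases (1) follows from Definition \ref{def.3.1}, and (3) follows from Lemma \ref{lem.3.2} (1). Finally $|\un|\ge|\um|\ge2t$ and $n_1+n_2\ge m_1+m_2\ge t$, and then $f\ge t$ gives $d\in\frkp^t$.
\end{proof}

\section{Rational functions attached to the invariants}
In this section we study the right-hand side of Theorem \ref{th.1.1}.

\begin{definition}\label{def.4.1}
A primitive datum consists of $\xi\in\{0,\pm1\}$ and non-negative integers $m_1,m_2,m_3,f$ such that $m_1\le m_2\le m_3\le\min(f,m_1+m_2)$, and such that $|\um|$ is even if $2f>|\um|$. For such a datum we put $t=\min(f,\lfloor|\um|/2\rfloor)$, and for $e\ge0$ we put
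\[A_e=\sum_{j=0}^{f+3e}h_j(\um+2e)Y^j,\qquad\mathcal A_e=\sum_{i=0}^e\lambda_1^iA_{e-i},\qquad\mathcal B_e=\mathcal A_e+\epsilon X^{2f+4e}\mathcal A_e^*.\]
We also put $\mathcal A_{-1}=\mathcal B_{-1}=0$.
\end{definition}

By Lemma \ref{lem.3.3}, a non-degenerate integral cube $v=(1,0,c,d)$ gives a primitive datum. The invariants of $\vpi^ev$ are $e,\um+2e,f+2e,\xi$. Moreover
\[\Psi_k=\frac{1-\xi u}{1-X^2}\,(X^{-k}+\epsilon X^k).\]
Hence, by Lemma \ref{lem.3.1}, Theorem \ref{th.1.1} is equivalent to the equality
\begin{equation}\label{eq.4.1}
B(\vpi^ev)=\mathcal B_e\qquad(e\ge0)
\end{equation}
for all such $v$.

\begin{proposition}\label{prop.4.1}
There are rational functions $\mathcal B^{(0)},\dots,\mathcal B^{(4)}$ such that $\mathcal B_e=\sum_r\mathcal B^{(r)}\lambda_r^e$ for all $e\ge-1$. They satisfy $\mathcal B^{(0)}=B(0)$, $\mathcal B^{(4)}=\epsilon X^{2f}B(0)^*$ and
\[\deg\bigl(\Pi\mathcal B^{(1)}-Y^tT_{f-t}\bigr)\le f+2-|\xi|.\]
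\end{proposition}
\begin{proof}
For any $k\in\mathbb Z$ put $[k]=(1-\kappa^k)/(1-\kappa)$, which means $k$ if $\kappa=1$. Put $R_e=\sum_{j\ge0}[\mu_j(\um+2e)+1]Y^j$. We have $\mu_j(\um+2)=j$ for $j\le1$ and $\mu_j(\um+2)=\mu_{j-2}(\um)+2$ for $j\ge2$. Therefore
\[R_{e+1}=\frac{1+\kappa Y}{1-Y}+\lambda_2R_e,\]
and so $R_e=A^{(0)}+A^{(2)}\lambda_2^e$, where
\[A^{(0)}=\frac1{(1-Y)(1-\kappa Y)},\qquad A^{(2)}=R_0-A^{(0)}.\]
The polynomial $A_e$ consists of the terms of $R_e$ with $j\le t+3e$. Since $t\ge m_3$, and $\mu_j(\um)=|\um|-2j$ for $j\ge m_3$, we obtain
\[A_e=A^{(0)}+A^{(2)}\lambda_2^e+A^{(3)}\lambda_3^e,\qquad A^{(3)}=-\sum_{j>t}[\,|\um|-2j+1]Y^j.\]
It follows that
\[\mathcal A_e=\sum_{r=0,2,3}A^{(r)}\,\frac{\lambda_1^{e+1}-\lambda_r^{e+1}}{\lambda_1-\lambda_r}\qquad(e\ge-1).\]
Together with (\ref{eq.2.3}) and $X^4\lambda_r^*=\lambda_{4-r}$, this gives the expansion, the values of $\mathcal B^{(0)}$ and $\mathcal B^{(4)}$, and
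\begin{equation}\label{eq.4.2}
\Pi\mathcal B^{(1)}=\frac{\Pi A^{(0)}}{1-\lambda_1^{-1}}+\frac{\Pi A^{(2)}}{1-q^{-1}Y}+\frac{\Pi A^{(3)}}{1-X^2}+\frac{\epsilon X^{2f}\Pi A^{(3)*}}{1-X^2}.
\end{equation}
The series $\sum_{j\ge k}[\,|\um|-2j+1]Y^j$ is a rational function of degree at most $k-1$. Hence $\deg A^{(2)}\le m_3-1$ and $\deg A^{(3)}\le t$, so the first three terms of (\ref{eq.4.2}) have degree at most $f+1$.

Suppose that $t=f$. Since $\deg A^{(3)*}\le-t-1$, the last term has degree at most $f+2-|\xi|$, and so has $Y^tT_0$. Suppose that $t<f$. Then $|\um|=2t$, and summing the series we find
\[A^{(3)}=\frac{\kappa^{-1}Y^{t+1}(1+\kappa^{-1}Y)}{(1-Y)(1-\kappa^{-2}Y)}.\]
As $Y^*=\kappa^2q/Y=YX^{-2}$, this gives $\Pi A^{(3)*}=Y^tX^{-2t}(1-u^2)$. So the last term of (\ref{eq.4.2}) differs from $Y^tT_{f-t}$ by $Y^t(1-u^2)/(1-X^2)$, which has degree $t$.
\end{proof}

\section{Induction formulas and the functional equation}
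Throughout this section $s$ is a large real number. For $x\in J$ put $\nu(x)=\|(1,x,x^\#,\det x)\|$. This function is invariant under $M$ and under translation by $J(\frko)$, and it equals $\prod\max(1,|x_i|)$ for diagonal $x$. Let $J_r\subset J$ be the upper left block of degree $r$, and for $c\in J_r(\frko)$ put
\[S_r(c,\sigma)=\int_{J_r}\nu(x)^{-\sigma}\psi((c,x))\,dx=K_r(c,Z)\prod_{i=0}^{r-1}(1-\kappa^iq^{-\sigma}),\]
where $Z=\kappa^{r-1}q^{1-\sigma}$. The Gindikin-Karpelevich formula gives
\begin{equation}\label{eq.5.1}
K_r(0,Z)=\prod_{i=0}^{r-1}(1-\kappa^iZ)^{-1}.
\end{equation}
For $\delta=8$ and $F=\mathbb Q_p$, the series $S_3$ was computed by Karel \cite{Ka1}. We derive the form that we need for all $\delta$ and $F$.

\begin{proposition}\label{prop.5.1}
If $c\in J(\frko)$ has elementary divisors $\un$ and $\det c\ne0$, then
\[K_3(c,Z)=\sum_{0\le2j\le|\un|}h_j(\un)(\kappa Z)^j(1+Z+\cdots+Z^{|\un|-2j}).\]
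\end{proposition}
\begin{proof}
Let $c=\diag(c_1,\dots,c_r)=c'\bot c_r$ with $\ord c_i=n_i$. Write $x\in J_r$ as $(x',y,w)$ with $x'\in J_{r-1}$, $y\in\mathcal C^{r-1}$ and $w\in F$. Comparing minors, we have the inversion formula
\[\nu(x',y,w)=|w|\,\nu(x'-w^{-1}y\,{}^t\bar y,\ w^{-1}y,\ -w^{-1}),\]
and likewise at the other diagonal entries. Diagonalize $x'$ and invert at its non-integral entries. This shows that $\iint\nu(x)^{-\sigma}dy\,dw$ is a constant multiple of $\nu(x')^{\delta-\sigma}$. The constant is fixed by (\ref{eq.5.1}), and we get
\[K_r(c'\bot0,Z)=K_{r-1}(c',\kappa Z)/(1-Z).\]

The difference $S_r(c'\bot0,\sigma)-S_r(c,\sigma)$ involves only $|w|>q^{n_r}$. For such $w$, inversion turns the integral over $(x',y)$ into
\[|w|^{(r-1)\delta-\sigma}\iint\nu(x',y,0)^{-\sigma}\psi\Bigl((c',x')+w\sum_{i<r}c_iy_i\bar y_i\Bigr)dx'\,dy.\]
The norm form of $\mathcal C(\frko)$ is a sum of hyperbolic planes, and $|wc_i|>1$. So the integral of $\psi(wc_iy_i\bar y_i)$ over a coset of $\mathcal C(\frko)$ is $|wc_i|^{-\delta/2}$ for the trivial coset, and $0$ for the others. Thus the expression above equals
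\[\kappa^{n_1+\cdots+n_{r-1}}|w|^{(r-1)\delta/2-\sigma}S_{r-1}(c',\sigma).\]
Integrating it against $1-\psi(c_rw)$, we obtain
\[(1-Z)K_r(c,Z)=K_{r-1}(c',\kappa Z)-\kappa^{n_1+\cdots+n_{r-1}}Z^{n_r+1}K_{r-1}(c',\kappa^{-1}Z).\]
Starting from $K_0=1$, we find
\begin{align*}
K_2(Z)&=\sum_{i=0}^{n_1}(\kappa Z)^i(1+Z+\cdots+Z^{n_1+n_2-2i}),\\
(1-Z)K_3(Z)&=K_2(\kappa Z)-Z^{|\un|+1}K_2(\kappa Z^{-1}).
\end{align*}
In the last polynomial the coefficients of $Z^j$ and $Z^{|\un|+1-j}$ are opposite. Let $2j\le|\un|$. If $j\le n_3$, only the first term contributes to $Z^j$, and it gives $\kappa^jh_j(\un)$. If $j>n_3$, the coefficient is
\[(\kappa^j+\cdots+\kappa^{n_1+n_2})-(\kappa^{|\un|+1-j}+\cdots+\kappa^{n_1+n_2})=\kappa^jh_j(\un).\qedhere\]
\end{proof}

\begin{theorem}\label{th.5.1}
For $c\in J(\frko)$ we have
\[\int_\frko B((1,0,c,z))\,dz=\frac{(1-X^2)(1-q^{-1}u)}{1-u^2}\,K_3(c,u).\]
\end{theorem}
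\begin{proof}
Put $A=x_1(J)x_\theta(F)$ and $\Omega(g)=\int_F\|gx_\alpha(w)E\|^{-s}\psi(w)\,dw$. Write $N=x_\beta(F)x_2(J)Ax_\alpha(F)$. Integration over $z$ restricts the first factor to $x_\beta(\frko)$, so
\[\int_\frko S((1,0,c,z),s)\,dz=\int_J\psi((c,x))\int_A\Omega(x_2(x)a)\,da\,dx.\]
It therefore suffices to show that
\begin{equation}\label{eq.5.2}
\int_A\Omega(x_2(x)a)\,da=(1-q^{-s})\,\nu(x)^{\delta/2+1-s}.
\end{equation}
By $M$-invariance we may assume that $x$ is diagonal. Let $\tau_1,\tau_2,\tau_3\in\Phi_2$ be the corresponding roots.

The roots $\tau$ with $\langle\tau,\alpha^\vee\rangle>0$ generate a Heisenberg group $\mathcal H$ with center $x_\alpha(F)$. It is polarized by $A$ and by the group $A^-$ generated by $-\Phi_0$ and $-\beta$. Let $\mathcal S$ be its Schr\"odinger representation on the smooth functions $\phi$ with $\phi(ha^-x_\alpha(w))=\psi(-w)\phi(h)$ for $a^-\in A^-$. Let $\phi_0$ be the $\mathcal H(\frko)$-fixed vector, which restricts to the characteristic function of $A(\frko)$. As $A^-$ fixes $E$, we have $\Omega|_{\mathcal H}=(1-q^{-s})\phi_0$.

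We construct the Weil representation $\omega$ of the group $SL_2(F)^3$ attached to the $\tau_i$. Choose a linear form on the real span of the roots which vanishes on $\pm\alpha,\pm\tau_i$ and on no other root. The roots of $\mathcal H$ on which it is positive generate a Lagrangian subgroup normalized by the $i$-th $SL_2(F)$. In the corresponding model of $\mathcal S$, this $SL_2(F)$ acts unitarily by conjugation, and $SL_2(\frko)$ fixes $\phi_0$. The three actions commute up to scalars, and hence they commute, because $SL_2(F)$ is perfect.

A lower triangular element $p$ normalizes $A^-$, so $\omega(p)\phi(h)=\chi(p)\phi(p^{-1}hp)$ for some character $\chi$. The models are related by integration over root subgroups, so $\chi$ is positive. Unitarity then gives $\chi(\tau_i^\vee(z))=|z|^{-\delta/2-1}$, because $\tau_i^\vee$ has weight $1$ on $\delta+3$ roots of $A$, weight $-1$ on one, and weight $0$ on the rest. The $A$-invariant functional $\int_A$ is an eigenvector of the upper triangular group, so it is fixed by $x_2(x)$.

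Now write $x_2(x)=kp$ with $k\in SL_2(\frko)^3$ and $p$ lower triangular. Then $\|pE\|=\nu(x)$ and $\chi(p)=\nu(x)^{\delta/2+1}$. Hence
\[\Omega(x_2(x)a)=\nu(x)^{-s}\Omega(pap^{-1})=(1-q^{-s})\nu(x)^{\delta/2+1-s}(\omega(p^{-1})\phi_0)(a).\]
The function $\omega(p^{-1})\phi_0=\omega(x_2(-x))\phi_0$ has integral $1$ over $A$. This proves (\ref{eq.5.2}).
\end{proof}

Put $N'=x_2(J)x_\beta(F)x_\theta(F)$. For $v=(a,b,c,0)\in V(\frko)$ put
\[\Lambda_c(g)=\int_{N'}\|gn'E\|^{-s}\psi_v(n')\,dn'.\]
This function depends only on $c$. It is left invariant under $G(\frko)$, and right invariant under $x_0(J)$ and $x_{-\alpha}(F)$. It also satisfies $\Lambda_c(g\alpha^\vee(z))=|z|^s\Lambda_c(g)$. We write $\Lambda_c[y]=\Lambda_c(x_1(y))$.

\begin{lemma}\label{lem.5.1}
For $v=(a,b,c,0)\in V(\frko)$ we have
\[S(v,s)=\int_J\Lambda_c[y]\psi((b,y))\,dy+\int_{|w|>1}|w|^{\dim J-s}\int_J\Lambda_c[y]\,\psi(w\,v[y])\,dy\,dw.\]
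In particular, $v^\circ=(1,0,0,0)$ satisfies $B(\vpi^ev^\circ)=B(0)(1-\lambda_1^{e+1})$ for $e\ge0$.
\end{lemma}
\begin{proof}
We have $S(v,s)=\int_{N/N'}\psi_v(n)\Lambda_c(n)\,dn$. The cosets $x_\alpha(w)x_1(y)N'$ with $|w|\le1$ give the first term. For $|w|>1$ we represent $x_\alpha(w)x_1(wy)N'$ by $n=x_0(y)x_\alpha(w)x_0(-y)$, for which $\psi_v(n)=\psi(w\,v[y])$. We have
\begin{equation}\label{eq.5.3}
x_\alpha(w)=x_{-\alpha}(w^{-1})\,s_\alpha\,\alpha^\vee(w^{-1})\,x_{-\alpha}(w^{-1}),
\end{equation}
where $s_\alpha\in G(\frko)$ represents the reflection in $\alpha$. The element $x_0(y)$ commutes with $x_{-\alpha}$, and $s_\alpha$ conjugates it to $x_1(\pm y)$. Also $\Lambda_c[-y]=\Lambda_c[y]$, as one sees with $\alpha^\vee(-1)$. Hence $\Lambda_c(n)=|w|^{-s}\Lambda_c[y]$, and the formula follows. For $v=\vpi^ev^\circ$ it is a constant multiple of $\int\max(1,|w|)^{\dim J-s}\psi(\vpi^ew)\,dw$, which gives the last assertion.
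\end{proof}

\begin{proposition}\label{prop.5.2}
Let $v\in V(\frko)$ be non-degenerate. Then $B(v)=\epsilon X^{2f}B(v)^*$. Moreover $\widetilde F(v,X)$ is a Laurent polynomial, and $\widetilde F(v,X^{-1})=\widetilde F(v,X)$.
\end{proposition}
\begin{proof}
We first compute $\Lambda_1[y]$, where $1$ is the unit matrix. Suppose that $\Lambda_1[y]\ne0$. Conjugation by $x_0(x)$ with $x\in J(\frko)$ multiplies this value by $\psi(-(1,x\times y))$, by (\ref{eq.2.1}). Conjugation by $x_{-\alpha}(z)$ with $z\in\frko$ multiplies it by $\psi(\pm z\tr y^\#)$, by (\ref{eq.2.1}) conjugated by $s_\alpha$. Both conjugations preserve $\Lambda_1$. Hence $1\times y=(\tr y)1-y$ and $\tr y^\#$ are integral. Write $y=\eta1+y'$ with $\eta=\tr y$ and $y'\in J(\frko)$. Taking traces gives $2\eta\in\frko$, and then $\tr y^\#\in\frko$ gives $3\eta^2\in\frko$. Thus $\eta\in\frko$. So $\Lambda_1[y]$ is $\Lambda_1[0]$ times the characteristic function of $J(\frko)$.

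For $r,n\in\frko$ put $v_{r,n}=(n,\diag(r,0,0),1,0)$. Then $D(v_{r,n})=r^2+4n$. Since $y_1y_2+y_1y_3+y_2y_3=(y_1+y_2)(y_1+y_3)-y_1^2$, the polynomial $v_{r,n}[y]$ is the sum of $n+ry_1-y_1^2$ and a hyperbolic form in $3\delta+2$ other variables. Lemma \ref{lem.5.1} therefore gives $S(v_{r,n},s)=\Lambda_1[0]\,T(r,n)$. The cubes $v_{r,1}$ and $(1,0,1,r)$ differ by reflections in two axes. So Theorem \ref{th.5.1} for $c=1$ and Lemma \ref{lem.3.2} (3) give $\Lambda_1[0]=\gamma(X)/(1-u^2)$. Hence $B(v_{r,n})=1+\epsilon X^{2f}$, which satisfies the functional equation.

Non-degenerate cubes whose discriminants agree modulo squares are $GL_2(F)^3$-equivalent (cf. \cite{WY}). By Lemma \ref{lem.3.1} and Proposition \ref{prop.2.1}, the functional equation thus holds for every $v$. It is equivalent to the symmetry of $\widetilde F(v,X)$. The non-zero poles of $\widetilde F(v,X)$ are zeros of $\gamma(X)$, so they lie in $|X|>1$. By symmetry there are none.
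\end{proof}

For $v\in V(\frko)$, let $I(v)$ be the part of the integral $S(v,s)$ over the set of $n$ with $\|nE\|=\|\bar n\|>1$. Averaging $\psi_{v'}(n)$ over $v'\equiv v\bmod\frkp^{k-1}$ removes exactly those $n$ with $\|\bar n\|\ge q^k$. Together with (\ref{eq.2.2}), this shows that
\begin{equation}\label{eq.5.4}
I(v)_{[k]}=B(v)_{[k]}-\int_{V(\frko)}B(v+\vpi^{k-1}z)_{[k]}\,dz\qquad(k\ge1).
\end{equation}

\begin{theorem}\label{th.5.2}
Let $v\in V(\frko)$.
\begin{itemize}
\item[(1)] There are $B_0(v),\dots,B_4(v)$ such that $B(\vpi^ev)=\sum_rB_r(v)\lambda_r^e$ for all $e\ge-1$. We have
\[B_0(v)=B(0),\qquad B_1(v)=-\lambda_1B(0)\,\frac{I(v)-I(0)}{I(v^\circ)-I(0)}.\]
\item[(2)] Normalize the Haar measure on $L(\frko)$ so that the set of $g$ with $v^\circ(gE_\alpha)\in\frko^\times$ has volume $1$. Then
\[I(v)=(1-q^{-1})\sum_{k\ge1}\lambda_1^k\int_{L(\frko)}\psi(\vpi^{-k}v(gE_\alpha))\,dg.\]
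\item[(3)] $\Pi B_1(v)=I(v)-I(0)$, and $\deg I(0)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Let $\mathcal K\subset G(\frko)$ be the inverse image of $P(\frko/\frkp)$. We say that a point $x=\sum x_i$ of the cone has level $r$ if $r-2$ is the least $i$ with $\|x_i\|=\|x\|$. The points of level $r$ form the sets $F^\times\mathcal KE_\tau$ with $\tau$ of degree $r-2$. There is only one such set if $r\ne2$. Put $\vartheta=\theta^\vee(\vpi)$, and consider the usual contracting operator (cf. \cite{Ca}) on $\mathcal I(s)^{\mathcal K}$:
\[U\varphi=q^{4\rho-2s}\int_{N(\frko)}\pi(n\vartheta)\varphi\,dn.\]
By (\ref{eq.2.4}) we have $\ell_v(U\varphi)=\ell_{\vpi v}(\varphi)$.

Let $\tau$ have degree $r-2$, and let $N_\tau\subset N$ be generated by the roots $\tau'$ with $\langle\tau',\tau^\vee\rangle<0$. The other root subgroups of $N$ fix $E_\tau$, so
\[U\varphi(E_\tau)=q^{4\rho-rs}\int_{N_\tau(\frko)}\varphi(\vartheta^{-1}n\vartheta E_\tau)\,dn.\]
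The argument of $\varphi$ has level greater than $r$ unless $\vartheta^{-1}n\vartheta\in N_\tau(\frko)$. Hence $U$ preserves the space of functions supported in levels at most $r$. On the $r$-th quotient it acts by the scalar $q^{4\rho-rs-d_r}$, where $d_r$ is the sum of the degrees of the roots of $N_\tau$. We have
\[d_0=4\rho,\quad d_1=\dim J+3,\quad d_2=\delta+4,\quad d_3=1,\quad d_4=0.\]
Indeed, $N_{-\beta}=N'$ and $N_\beta=x_\alpha(F)$, while $d_2$ is the rank of a root vector of $L$ on $\frkg_1$, which can be read from (\ref{eq.2.1}). So the scalar is $\lambda_r$. The $\lambda_r$ are distinct, so $U$ is diagonalizable. This gives the expansion for $e\ge0$.

Let $\varphi_r$ be the restriction of $\varphi^\circ$ to level $r$. The eigenspaces for $\lambda_0$ and $\lambda_1$ are spanned by $\varphi_0$ and by a combination of $\varphi_0$ and $\varphi_1$. We have $\ell_v(\varphi_0)=1$ and $\ell_v(\varphi_1)=I(v)$. Thus $B_0(v)$ is independent of $v$, and $B_1(v)$ is an affine function of $I(v)$ with coefficients independent of $v$. The values at $v=0$ and, by Lemma \ref{lem.5.1}, at $v=v^\circ$ give the stated formulas.

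It remains to treat $e=-1$. The simple affine reflection $s_0=\vartheta^{-1}s_\theta$ commutes with the Weyl group of $L$. So $\mathcal K$ has index $q+1$ in the parahoric subgroup generated by $\mathcal K$ and $s_0$. Coset representatives are $s_0$ and the $x_\theta(\vpi^{-1}z)$ with $z\in\frko/\frkp$. Therefore
\[\varphi'=\pi(\vartheta^{-1})\varphi^\circ+\sum_{z\in\frko/\frkp}\pi(x_\theta(\vpi^{-1}z))\varphi^\circ\]
is fixed by $\mathcal K$. Since $\psi_v$ is trivial on $x_\theta(F)$, we have
\[\ell_v(U^e(\varphi'-q\varphi^\circ))=q^{4\rho-2s}S(\vpi^{e-1}v,s)\qquad(e\ge0).\]
The left-hand side is a linear combination of the $\lambda_r^e$. Hence the expansion holds for $e\ge-1$.

(2) Consider the $n$ with $\|nE\|=\|\bar n\|=q^k$. For these, $nE$ has level $1$. So each of them is $L(\frko)$-conjugate to one whose $\alpha$-coordinate $w$ satisfies $|w|=q^k$. Such an element is $n=x_0(y)x_\alpha(w)n'x_0(-y)$ with $y\in J(\frko)$ and $n'\in N'$. Put $p=\alpha^\vee(w^{-1})x_{-\alpha}(w^{-1})$. By (\ref{eq.5.3}), $\|nE\|=|w|\,\|pn'p^{-1}E\|$. So the condition is $n'\in p^{-1}N'(\frko)p$. This set has volume $1$, and its image in $\frkg_1$ is integral. Hence
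\[\bar n\equiv w(1,y,y^\#,\det y)\bmod\frkg_1(\frko),\]
and these $n$ have total volume $(1-q^{-1})q^{k(\dim J+1)}$. The image of the measure under $n\mapsto\vpi^k\bar n\bmod\frkp^k$ is therefore an $L(\frko)$-invariant measure on the orbit of $E_\alpha$, normalized as stated.

(3) The assertion on $I(0)$ is clear from (2). Write $\lambda_1=q^{-\sigma}$. Averaging over scalars in (2), we get
\[I(v)-I(0)=-\lambda_1\frac{1-q^{-1}\lambda_1}{1-\lambda_1}\int_{L(\frko)}|v(gE_\alpha)|^\sigma dg.\]
For $v=v^\circ$ we transfer the integral to the big cell $x_0(J)$. It becomes $\int_J\nu(y)^{-\sigma-2\delta-2}dy$, which by (\ref{eq.5.1}) equals
\[\frac{\Pi}{(1-Y)(1-\kappa Y)(1-\kappa^2Y)}.\]
Hence $I(v^\circ)-I(0)=-\lambda_1\Pi B(0)$, and (3) follows from (1).
\end{proof}

\section{Proof of Theorem \ref{th.1.1}: the primitive case}
By Lemma \ref{lem.3.3} (1), the following theorem gives (\ref{eq.4.1}) for $e=0$.

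\begin{theorem}\label{th.6.1}
Let $v=(1,0,c,d)\in V(\frko)$ be non-degenerate, and let $\un$ be the elementary divisors of $c$. Then
\[B(v)=\sum_{j=0}^fh_j(\un)\,Y^j\,(1+\epsilon X^{2(f-j)}).\]
\end{theorem}
\begin{proof}
The right-hand side is locally constant in $v$. By (\ref{eq.2.2}) we may therefore assume that $n=\det c\ne0$. Fix $c$. For $r\in\frko$ with $r^2+4n\ne0$, let $\Delta(r)$ be the left-hand side minus the right-hand side at $v=(1,0,c,r)$.

We first show that $\int_\frko\Delta(r)\,dr=0$. Only indices with $2j\le|\un|$ occur on the right. By Lemma \ref{lem.3.2} (1), the $j$-th term is present exactly when $r\in\frkp^j$. In that case
\[1+\epsilon X^{2(f-j)}=\frac{1-X^2}{1-u^2}\,T(\vpi^{-j}r,\vpi^{-2j}n).\]
By Lemma \ref{lem.3.2} (3), the integral of the right-hand side is therefore
\[\frac{(1-X^2)(1-q^{-1}u)}{1-u^2}\sum_{2j\le|\un|}h_j(\un)(\kappa u)^j(1+u+\cdots+u^{|\un|-2j}).\]
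By Proposition \ref{prop.5.1} and Theorem \ref{th.5.1}, this is also the integral of the left-hand side.

Suppose that $\Delta$ is not identically zero. Let $k$ be the least integer such that $\Delta(r)_{[k]}\ne0$ for some $r$, and let $\Sigma$ be the open set of $r$ with $f(r,n)\ge k$. By Proposition \ref{prop.5.2},
\[X^{-f}\,\frac{1-\xi u}{1-X^2}\,\Delta(r)\]
is a Laurent polynomial invariant under $X\mapsto X^{-1}$. If it is non-zero, its lowest term has degree at most $0$. Hence $\Delta(r)_{[k]}=0$ for $r\notin\Sigma$.

On the other hand, $\Delta(r)_{[k]}$ is constant on $\Sigma$. Indeed, any two elements of $\Sigma$ are congruent modulo $\frkp^k$ up to sign, by Lemma \ref{lem.3.2} (1), and $\alpha^\vee(-1)$ changes the sign of $r$. So $B(v)_{[k]}$ is constant on $\Sigma$ by (\ref{eq.2.2}). Since $\epsilon$ is divisible by $X$, the right-hand side is congruent to $\sum_jh_j(\un)Y^j$ modulo $X^{f+1}$. So its $k$-th coefficient is constant on $\Sigma$ as well.

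Thus $\Delta(r)_{[k]}$ is a non-zero multiple of the characteristic function of a non-empty open set. This contradicts the vanishing of its integral.
\end{proof}

\section{Proof of Theorem \ref{th.1.1}: the general case}
Let $v=(1,0,c,d)$ be a non-degenerate integral cube, and keep the notation of Lemma \ref{lem.3.3}. We first extract the high coefficients of $I(v)$ from Theorem \ref{th.6.1}.

\begin{lemma}\label{lem.7.1}
$I(v)-Y^tT_{f-t}$ is a polynomial of degree at most $f+2-|\xi|$.
\end{lemma}
\begin{proof}
Let $k\ge f+3-|\xi|$, and put $l=k-t$, so that $l\ge2$. We apply (\ref{eq.5.4}). As in the proof of Lemma \ref{lem.3.1}, a vector congruent to $v$ modulo $\frkp^{k-1}$ is brought to the form $v'=(1,0,c',d')$ by an element of $L(\frko)$. This element is congruent to $1$ modulo $\frkp^{k-1}$, and it depends only on the first two coordinates. Hence the integral in (\ref{eq.5.4}) is the mean of $B(v')_{[k]}$ over $(c',d')\equiv(c,d)\bmod\frkp^{k-1}$.

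Since $k-1>f\ge m_3$, the invariant $\um$ is the same for all these $v'$, by (\ref{eq.3.1}). Put $r'=\vpi^{-t}d'$ and $n'=\vpi^{-2t}\det c'$, and let $r,n$ be their values at $v$. By Lemma \ref{lem.3.3} (2), they are integral, and $(r',n')\equiv(r,n)\bmod\frkp^{l-1}$.

Suppose that $t=f$. Then $f(r,n)=0$ and $l-1\ge2-|\xi|$. The polynomial $y^2-ry-n$ is separable modulo $\frkp$ if $\xi\ne0$, and it is a translate of an Eisenstein polynomial if $\xi=0$. So $f$ and $\xi$ are the same for all $v'$. By Theorem \ref{th.6.1} we have $B(v')=B(v)$, and thus $I(v)_{[k]}=0$. Since $Y^tT_0$ is a polynomial of degree $f+2-|\xi|$, the assertion holds.

Suppose that $t<f$. Then $h_t(\um)=1$, and $h_j(\um)=0$ for $j>t$. By Theorem \ref{th.6.1} and Lemma \ref{lem.3.2} (2), every non-degenerate $v'$ satisfies
\[B(v')=R_1+Y^tR_2\,T(r',n'),\]
where $R_1,R_2$ are power series independent of $v'$, and $R_2$ has constant term $1$. The coefficients $T(r',n')_{[i]}$ with $i<l$ do not depend on $v'$. Hence it suffices to show that the mean of $T(r',n')_{[l]}$ is zero. Up to a constant, this coefficient is
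\[\int_{|w|=q^l}\int_\frko\psi(w(n'+r'y-y^2))\,dy\,dw.\]
We use Lemma \ref{lem.3.3} (3). If $n_1+n_2=t$, then varying one diagonal entry of $c'$ makes $n'$ run uniformly over a coset of $\frkp^{l-1}$, and the mean is zero. If $|\un|=2t$, then $n'$ is a unit. In this case the mean over $r'$ removes the contribution of $y\in\frko^\times$. For $y\in\frkp$ the integral over $w$ vanishes, because $n'+r'y-y^2$ is a unit and $l\ge2$.
\end{proof}

{\bf Proof of Theorem \ref{th.1.1}.} We prove (\ref{eq.4.1}). Put $\Delta_e=B(\vpi^ev)-\mathcal B_e$. By Theorem \ref{th.5.2} and Proposition \ref{prop.4.1},
\[\Delta_e=\sum_{r=0}^4\Delta^{(r)}\lambda_r^e\quad(e\ge-1),\qquad\Delta^{(r)}=B_r(v)-\mathcal B^{(r)}.\]
The $\Delta^{(r)}$ are rational functions of $X$, and $\Delta^{(0)}=0$. Proposition \ref{prop.5.2}, applied to all the $\vpi^ev$, gives $B_4(v)=\epsilon X^{2f}B(0)^*$. Hence $\Delta^{(4)}=0$. Moreover $\Delta_{-1}=0$ because $\vpi^{-1}v$ is not integral, and $\Delta_0=0$ by Section 6. It therefore suffices to prove that $\Delta_1=0$.

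Eliminating $\Delta^{(2)}$ and $\Delta^{(3)}$ from the equations for $e=-1,0,1$, we obtain
\[\Delta_1=\lambda_1^{-1}(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\Delta^{(1)}=\lambda_1(1-q^{-1}Y)(1-X^2)\Delta^{(1)}.\]
By Theorem \ref{th.5.2} (3),
\[\Pi\Delta^{(1)}=(I(v)-Y^tT_{f-t})-I(0)-(\Pi\mathcal B^{(1)}-Y^tT_{f-t}).\]
By Lemma \ref{lem.7.1} and Proposition \ref{prop.4.1}, this has degree at most $f+2-|\xi|$. As $\deg\Pi=3$, we get $\deg\Delta_1\le f+3-|\xi|$. Hence
\[X^{-f-2}\,\frac{1-\xi u}{1-X^2}\,\Delta_1\]
has negative degree. But by Proposition \ref{prop.5.2} it is a Laurent polynomial invariant under $X\mapsto X^{-1}$. So it is zero. $\hfill\Box$

\section{Proof of Theorem \ref{th.1.2}}
Let $G$ be of type $G_2$. We use the notation of Section 2 with $J=F$ and $\rho=3/2$. Here $x_0(y)E_\alpha=(1,y,y^2,y^3)$ and $v[y]=a+by+cy^2+dy^3$, and $D$ is the discriminant of the cubic form. Put
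\[B(v)=(1-X^2)\,\zeta_F(s)\zeta_F(2s-2)\zeta_F(3s-3)\,S(v,s),\]
and put $\lambda_1=qu$, $\lambda_3=q^2u^3$, $\lambda_4=X^4$. The Gindikin-Karpelevich formula gives $B(0)=(1-\lambda_1)^{-1}(1-\lambda_3)^{-1}$. The proofs of Proposition \ref{prop.2.1}, Lemma \ref{lem.5.1} and Theorem \ref{th.5.2} (1), (2) apply unchanged, with $\tau$ running over the long roots. No long root has degree $0$, so the term with $r=2$ is absent.

Put $R(v)=\sum_{k\ge0}N_ku^k$. Theorem \ref{th.5.2} (2) gives $I(v)-I(0)=(1-u)(R(v)-R(0))$. We have
\[R(0)=\frac{1+u}{1-qu},\qquad R(v^\circ)=\frac{1+u+qu^2}{1-q^2u^3}=R(0)-qu(1-qu^3)B(0).\]
Hence $B_1(v)=(R(v)-R(0))/(1-qu^3)$, and a short computation gives
\begin{equation}\label{eq.8.1}
B_0(v)+B_1(v)=(1-X^2)\mathcal L\,W.
\end{equation}
Put $\Gamma=B(v)/B(v)^*$. By Proposition \ref{prop.2.1}, $B_{4-r}(v)=\Gamma B_r(v)^*$. We claim that
\begin{equation}\label{eq.8.2}
\Gamma=-X^{2f+2}\mathcal L/\mathcal L^*.
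\end{equation}

The $L(F)$-orbit of $v$ is determined by $K$. By Proposition \ref{prop.2.1}, we may therefore assume that the order is maximal. Then $v$ is primitive, so $B(\vpi^{-1}v)=0$. By Theorem \ref{th.5.2} (1), this says that $\Theta+\Gamma X^{-4}\Theta^*=0$, where
\[\Theta=B_0(v)+\lambda_1^{-1}B_1(v)=\frac{R(v)-R(v^\circ)}{qu(1-qu^3)}=\frac{\mathcal L\,Q}{qu(1-qu^3)(1-q^2u^3)}.\]
The last equality defines $Q$. By maximality, a multiple zero of $v$ modulo $\frkp$ does not lift to a zero modulo $\frkp^2$. So $R(v)$ and $Q$ depend only on the splitting type of $K$:
\[
\begin{array}{c|c|c|c}
\text{type}&R(v)&\mathcal L^{-1}&Q\\\hline
(111)&\frac{1+2u}{1-u}&(1-u)^2&u(1-u)(1-qu)(2+(1+q)u+2qu^2)\\
(12)&\frac1{1-u}&1-u^2&(1-q)u^2(1+u)(1+qu)\\
(3)&1&1+u+u^2&-u(1+u+u^2)(1+qu+q^2u^2)\\
(1^21)&\frac1{1-u}+u&1-u&u(1-qu+q(1-q)u^2-q^2u^3+q^2u^4)\\
(1^3)&1+u&1&-qu^2(1+qu+qu^2)
\end{array}
\]
In every case $Q\ne0$ and $Q=X^6Q^*$. The product $(1-qu^3)(1-q^2u^3)$ satisfies the same identity. Hence $\Theta/\Theta^*=X^{-2}\mathcal L/\mathcal L^*$, which proves (\ref{eq.8.2}).

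For any $v$, the equalities (\ref{eq.8.1}) and (\ref{eq.8.2}) now give
\[B(v)=(1-X^2)\mathcal L\,(W+X^{2f}W^*),\]
which is the required formula. Let $f=0$. Since $S(v,s)$ is a polynomial with constant term $1$, the function $W+W^*$ is regular in $|X|\le1$ and has the value $1$ at $X=0$. It is invariant under $X\mapsto X^{-1}$, so it is the constant $1$. $\hfill\Box$

\section{Examples}
(1) If the three quadratic forms of the cube are primitive, then $\widetilde F(v,X)=\Psi_f$, for every $\delta$.

\medskip\noindent
(2) Let $G$ be of type $E_8$. For $v=(1,0,0,\vpi^m)$ we have $e=0$, $\um=(m,m,m)$, $f=m$ and $\xi=1$. Hence
\[\widetilde F(v,X)=\sum_{j=0}^mq^{9j/2}(1+q^4+\cdots+q^{4j})\,\Psi_{m-j}.\]
Next let $v=\vpi v_0$, where $v_0$ is integral and $D(v_0)$ is a unit. Then $e=1$, $\um=(2,2,2)$ and $f=2$. Since $\Psi_{-1}=\xi q^{-1/2}$, we get
\[\widetilde F(v,X)=\Psi_2+q^{9/2}(1+q^4+q^9)\Psi_1+q^9(1+q^4+q^8)+\xi q^{13}.\]

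\medskip\noindent
(3) Fourier coefficients of Eisenstein series on $E_8$.

Let $G$ be the split or the quaternionic form of $E_8$ over $\mathbb Q$. Both are split at every prime. Consider a Heisenberg Eisenstein series whose section is spherical at all finite places, and let $v\in V(\mathbb Z)$ be non-degenerate. By the claim in the proof of Proposition \ref{prop.2.1}, only the open cell contributes to the $v$-th Fourier coefficient. Write $D(v)=\mathfrak d\mathfrak f^2$, where $\mathfrak d$ is a fundamental discriminant or $1$, and let $\chi$ be the corresponding character. On $G(\mathbb R)$, the coefficient is the archimedean integral multiplied by
\[\frac{L(s-14,\chi)\,\mathfrak f^{29/2-s}}{\zeta(s)\zeta(s-5)\zeta(s-9)\zeta(2s-28)}\prod_{p\mid\mathfrak f}\widetilde F_p(v,p^{29/2-s}),\]
and each $\widetilde F_p$ is given by Theorem \ref{th.1.1}. Pollack's modular form of even weight $\ell>28$ is the value at $s=\ell+1$ (cf. \cite{Po2}). Suppose that $D(v)<0$ and that $v$ is a cube with three primitive quadratic forms. Then the expression above is a constant depending only on $\ell$ times
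\[|D(v)|^{27/2-\ell}\,H(\ell-13,|D(v)|),\]
where $H$ is Cohen's function \cite{Co}.

\end{document}
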